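# Energy Timed Automata beyond Flatness

Claude

*Autonomous unpublished manuscript*

### Infinite Runs and Optimal Upper Bounds

**Abstract.** The energy-constrained infinite-run problem was known to be decidable for flat segmented energy timed automata, and the least upper energy bound to be computable for flat automata of depth one. We treat arbitrary segmented automata. We prove decidability for every upper bound outside a finite computable set, and also at the exceptional bounds under a condition weaker than flatness. The existence of an upper bound is decidable, the least one is rational, and it is decidable whether it lies strictly below a given number. We compute it exactly for all flat automata, and for all automata with positive uncertainty. The case we leave undecided is at least as hard as the open target discounted-sum problem.

## 1 Introduction

A controller for a battery or a tank must keep a resource between two levels $L$ and $U$ forever, and its designer wants $U$ to be small. *Energy timed automata* model this task. The corresponding infinite-run problem was posed by Bouyer et al. [7], who left it open for one clock. With two clocks it is undecidable [9].

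Bacci, Bouyer, Fahrenberg, Larsen, Markey and Reynier [2] introduced *segmented* automata, which are graphs whose edges are timed paths ending in a reset of all clocks. For *flat* graphs, where no state lies on two simple cycles, they decide the infinite-run problem and the existence of a suitable $U$. They compute the least such bound $U^*$ for trees with loops at the leaves, with or without uncertainty. They leave open both the computation of $U^*$ for general flat graphs and the exact non-flat case. Flatness is a severe restriction, since it rules out a controller that keeps choosing between two operating cycles.

We show that nested cycles are an obstacle only at finitely many *critical* values of $U$, at most one per edge. At any other value, each edge either adds a constant to the energy or leaves the controller a two-dimensional set of choices. This forces the winning energy levels to form boundedly many intervals. We obtain the following results.

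- The infinite-run problem is decidable for every segmented automaton at every non-critical bound. It is also decidable at critical bounds that are *tame*, as all bounds of flat automata are (Theorem 1).
- For every segmented automaton, finiteness of $U^*$ is decidable, a finite $U^*$ is rational, and "$U^*<V$" is decidable. For flat automata, $U^*$ is computable (Theorem 2).
- For one-clock automata, segmented or not, the problem can be solved whenever $U\ne U^*$ (Theorem 3).
- Under positive uncertainty, $U^*$ is computable on every graph (Theorem 4).

We do not prove decidability for all segmented automata at all bounds. Our algorithms miss the instances where $U$ equals $U^*$ and is a critical bound that is not tame. Theorem 5 shows that removing this exception would solve the target discounted-sum problem [5], which remains open [3].

We take from [2] the energy relations, the post-fixpoint formulas, and the count of intervals under uncertainty. That count needs outcomes of a fixed minimal length, which exact automata do not provide. One-clock automata with only a lower bound are treated in [6]. Blondin et al. [4] bound the number of intervals in reachability sets of continuous one-counter automata, whose steps do not rescale the counter. Interval-valued affine maps also appear in polygonal hybrid systems [1], where planarity controls the nesting of cycles. Termination of a single polyhedral relation over the reals is studied in [8, 10], whereas we iterate several relations in arbitrary order.

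## 2 Energy Timed Automata

**Definitions.** We use the model of [2]. An *energy timed automaton* (ETA) is a timed automaton with closed guards and invariants, a rational rate in each state, and a rational update on each transition. Waiting $d$ time units at rate $r$ adds $rd$ to the energy, and a transition adds its update. A run is infinite if it takes infinitely many transitions. As in [2], time need not diverge.

An *energy timed path* (ETP) is an ETA consisting of one nonempty path whose last transition resets all clocks. A *segmented* ETA (SETA) is a finite graph $(S,T)$ of macro-states and macro-transitions, parallel edges allowed, with an ETP attached to each $t\in T$. Its runs are concatenations of runs of these ETPs.

Fix an initial state $s_0$ and rationals $w_0\ge L$. A real number $U$ is *feasible* if some infinite run from $s_0$, starting with clocks zero and energy $w_0$, keeps the energy in $[L;U]$. The *energy-constrained infinite-run problem* asks whether a given rational $U$ is feasible. Let $U^*$ be the infimum of the feasible bounds, with $U^*=\infty$ if there is none.

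**Binary energy relations.** The delay vectors satisfying the clock constraints of $t\in T$ form a rational polyhedron $D_t$. We discard $t$ if $D_t$ is empty. For $d\in D_t$, let $0=e_0(d),e_1(d),\dots$ be the energy changes accumulated after each delay and each update. These are affine in $d$, and the last one is the *gain* $g_t(d)$. Put
$$R_t^U=\{(w,w+g_t(d)) \mid d\in D_t,\ L\le w+e_j(d)\le U\text{ for all }j\}.$$
The set of triples $(w,w',U)$ with $(w,w')\in R_t^U$ is a computable rational polyhedron. So $R^U_t$ is a compact convex polygon, possibly degenerate, which grows with $U$. We omit $U$ when it is fixed. For a path $\pi$ of $(S,T)$, the composed relation $R_\pi$ is again compact and convex. Its slice at $w$ is written $R_\pi(w)$.

A *configuration* is a pair $(s,w)$ with $s\in S$. A *step* along $t=(s,s')$ leads from $(s,w)$ to $(s',w')$ if $(w,w')\in R_t$. A configuration is *winning* if it starts an infinite run, and $W_s^U$ is the set of winning levels at $s$.

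**Lemma 1.** *A configuration is winning iff it has runs of every finite length. Each $W_s^U$ is closed. If $U^*<\infty$, the feasible bounds form the interval $[U^*;\infty)$.*

*Proof.* Let $U_k\to U$ and $w^k\to w$, and suppose that $(s,w^k)$ has a run of length $k$ within $[L;U_k]$. By diagonal extraction, each macro-transition of these runs eventually stabilises and each level converges. The polyhedra are closed, so the limit is an infinite run from $(s,w)$ within $[L;U]$. All three claims follow. ∎

**Critical bounds.** Let $R_t^U$ be nonempty. We call $t$

- *flexible* if $R_t^U$ has nonempty interior;
- a *shift* if $R_t^U$ lies on a line $w'=w+g$;
- *rigid* otherwise.

The *thin graph* consists of the shifts and the rigid macro-transitions. The bound $U$ is **tame** if every strongly connected component (SCC) of the thin graph is a simple cycle or contains only shifts. For a flat SETA every bound is tame.

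The *width* of $t$ is $\mu_t=\min_{d\in D_t}\max_{i,j}(e_i(d)-e_j(d))$. The **critical bounds** are the numbers $L+\mu_t$ for those $t$ whose gain is not constant on $D_t$. There are at most $|T|$ of them, and they are rationals computable by linear programming.

**Lemma 2.** *If $g_t$ is constant, then $R_t^U$ is empty or $t$ is a shift. Otherwise $R^U_t$ is empty for $U<L+\mu_t$, and $t$ is flexible for $U>L+\mu_t$. Hence every non-critical bound is tame.*

*Proof.* Only flexibility needs an argument. Let $d$ attain $\mu_t<U-L$. Moving slightly from $d$ towards a vector of different gain gives $d'\in D_t$ with $g_t(d')\neq g_t(d)$ whose energy range is still below $U-L$. Each of $d$ and $d'$ can be played from a nondegenerate interval of levels. So $R_t^U$ contains two nondegenerate segments on distinct parallel lines, and it contains their convex hull. ∎

*Example 1.* The running example of [2] waits $d\in[\frac14;1]$ at rate $2$, loses $3$, and waits $1-d$ at rate $4$. Its gain is $1-2d$ and its width is $3$. For $L=0$ it is flexible when $U>3$. At $U=3$ the update forces $w+2d=3$, and the relation collapses to the rigid segment $w'=2w-2$, $1\le w\le\frac52$.

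Our main results extend Theorems 1 and 2 of [2].

**Theorem 1.** *The energy-constrained infinite-run problem is decidable for arbitrary SETA at tame bounds, and in particular at all non-critical bounds.*

**Theorem 2.** *For arbitrary SETA:*

1. *it is decidable whether $U^*<\infty$;*
2. *if $U^*$ is finite, it is rational;*
3. *given $V\in\mathbb Q$, it is decidable whether $U^*<V$;*
4. *there is an algorithm that outputs $U^*$ whenever $U^*$ is finite and tame.*

*In particular, $U^*$ is computable for every flat SETA.*

By item 3, $U^*$ can always be approximated to any precision. Item 3 and Lemma 1 also solve the infinite-run problem whenever $U\ne U^*$. This last fact does not require segmentation if there is only one clock (Appendix C).

**Theorem 3.** *For ETA with one clock, $U^*$ is rational or infinite, and there is an algorithm that solves the energy-constrained infinite-run problem on all instances with $U\ne U^*$.*

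**Lassos and winning regions.** A *lasso* is an infinite path of the form $uv^\omega$ in $(S,T)$. Theorems 1 and 2 rest on two structural results, proved in Appendices A and B.

**Proposition 1.** *If a rational tame bound is feasible, it is witnessed by a run along a lasso.*

**Proposition 2.** *Let $L<U_0<V$ be rationals such that $[U_0;V)$ contains no critical bound. One can compute $N$ such that, for all $U\in[U_0;V)$ and $s\in S$, the set $W_s^U$ is a union of at most $N$ closed intervals.*

**Algorithms for segmented energy timed automata.** We use quantifier elimination for linear real arithmetic throughout.

*Proof of Theorem 1.* The levels from which a cycle $v$ can be repeated forever form a closed interval, by convexity and Lemma 1. So, as in [2], the lasso $uv^\omega$ carries an infinite run iff
$$\exists a,b.\ \ R_u(w_0)\cap[a;b]\neq\emptyset\ \wedge\ \forall w\in[a;b].\ \exists w'\in[a;b].\ R_v(w,w').$$
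Search in parallel for such a lasso and for an $n$ such that $(s_0,w_0)$ has no run of length $n$. By Proposition 1 and Lemma 1, exactly one search succeeds. ∎

*Proof of Theorem 2.* Item 1 is the case of zero uncertainty in Theorem 4 below.

Take $U_0$, $V$ and $N$ as in Proposition 2. A bound $U\in[U_0;V)$ is feasible iff there are sets $X_s\subseteq[L;U]$, each a union of at most $N$ closed intervals, such that
$$w_0\in X_{s_0}\ \wedge\ \bigwedge_{s\in S}\forall w\in X_s.\ \bigvee_{t=(s,s')}\exists w'\in X_{s'}.\ R_t^U(w,w').\tag{1}$$
Indeed, such sets yield an infinite run, and if $U$ is feasible we may take $X_s=W_s^U$. Quantifying over the endpoints gives a formula of linear arithmetic in $U$. So we can decide whether $[U_0;V)$ contains a feasible bound, and compute the infimum of those it contains. This infimum is rational, and it equals $U^*$ if it exceeds $U_0$.

Item 3 is trivial for $V\le L$. Otherwise choose $U_0$ just below $V$, and note that $U^*<V$ iff $[U_0;V)$ contains a feasible bound.

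For item 2, the numbers $L$ and $L+\mu_t$ are rational. Any other finite value of $U^*$ lies in the interior of a range $[U_0;V)$ as above.

For item 4, first test $L$ (if it is tame) and each tame critical bound for equality with $U^*$, using Theorem 1 and item 3. If all tests fail, enumerate the ranges $[U_0;V)$ until one yields an infimum larger than $U_0$. ∎

## 3 Energy Timed Automata with Uncertainties

**Adding uncertainty.** In a SETA *with uncertainty* (SETAu), each rate and each update is a closed rational interval. We allow singletons, so that SETA are a special case. At each macro-state the controller picks a macro-transition $t$ and a vector $d\in D_t$. An adversary then picks the rates and updates. The $j$-th accumulated change ranges over an interval $[e_j^-(d);e_j^+(d)]$ with affine endpoints, and the gain ranges over $[g_t^-(d);g_t^+(d)]$. A bound $U$ is *feasible* if some strategy keeps the energy in $[L;U]$ against every adversary.

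The uncertainty is *positive* if $g_t^+-g_t^-$ has a positive minimum on every $D_t$. This holds for all the automata in Theorems 4 and 5 of [2].

**Algorithm for SETAu.** Theorem 5 of [2] computes the least bound for flat automata of depth one. Neither restriction is needed.

**Theorem 4.** *For arbitrary SETAu it is decidable whether a feasible bound exists, and if so, one can be computed. If moreover the uncertainty is positive, there is a least feasible bound, and it is rational and computable.*

The proof, in Appendix D, characterises the existence of a bound by finitely many linear programs. It then applies the interval count of [2] with $U$ as a variable.

## 4 Case Study: Discounted Sums

The *target discounted-sum problem* [5] takes a rational $\lambda\in(0;1)$, a finite set $\Sigma\subset\mathbb Q$ and a target $\tau\in\mathbb Q$. It asks whether $\sum_{i\ge0}a_i\lambda^i=\tau$ for some sequence $(a_i)$ in $\Sigma$. Decidability is open even for $\Sigma=\{0,1\}$.

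**Theorem 5.** *The target discounted-sum problem reduces to the energy-constrained infinite-run problem for SETA with one clock, two macro-states and one rigid macro-transition. It also reduces to computing $U^*$ for these automata.*

*Proof.* After an affine change of digits we may assume $\Sigma\subseteq[0;1]$. Put $L=0$, $U=1$ and $w_0=(1-\lambda)\tau$. If $w_0\notin[0;1]$, the answer is negative. Otherwise take macro-states $s_0$ and $s_1$, and one clock $x$.

For each $a\in\Sigma$, a macro-transition from $s_0$ to $s_1$ waits one time unit at rate $0$ and adds $(1-\lambda)(1-a)$.

A single macro-transition leads back. It waits at rate $-1$, adds $1$, and then waits at rate $-1/\lambda$ until $x=1$. (Storing the energy in a clock like this is a standard device, see [7].) From level $z$, the first delay $d$ must satisfy $z-d\ge0$ and $z-d+1\le1$. Hence $d=z$, and the final level is $1-(1-z)/\lambda$.

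A round with digit $a$ therefore maps $w$ to $w'=(w-(1-\lambda)a)/\lambda$. The intermediate level is $z=\lambda w'+1-\lambda$, so the round is possible exactly when $w'\in[0;1]$. After $n$ rounds the level $w_n$ satisfies
$$w_0=(1-\lambda)\sum_{i<n}a_i\lambda^i+\lambda^nw_n.$$
So an infinite run gives a representation of $\tau$. Conversely, a representation gives the run $w_n=(1-\lambda)\sum_{i\ge 0}a_{n+i}\lambda^i\in[0;1]$.

Finally, the update $+1$ forces $U^*\ge1$, so the instance is positive iff $U^*=1$. ∎

For two digits, the thin graph has one rigid edge and just two simple cycles. Tameness thus cannot be relaxed even this far without solving an open problem.

The restriction to non-critical bounds in Proposition 2 is also necessary. Take the rigid path above with $\lambda=\frac12$ as a loop, and add an exit with update $+1$ to a sink with an idle loop. This SETA is flat, and at $U=1$ the winning levels of the looping state are $\{1-2^{-n}\mid n\ge0\}\cup\{1\}$.

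## 5 Conclusion

Flatness is not needed to decide whether an upper bound exists, to decide whether the optimum lies strictly below a threshold, or to optimise under positive uncertainty. For exact segmented automata, the remaining task is to confirm that a critical bound which is not tame is itself feasible. We do not know whether this is decidable. We have also made no attempt to optimise complexity, and our bound on the number of intervals is large.

## A Proof of Proposition 1

Fix a feasible rational tame bound. Call a configuration *reachable* if a finite run leads to it from $(s_0,w_0)$. If the proposition fails, then:

$(*)$ No reachable configuration has an infinite run along a lasso. In particular, no run from a reachable configuration visits a configuration twice.

We shall find a run that closely follows a second run through finitely many configurations, and then contradict $(*)$ by convexity.

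**Preliminaries.** A thin relation is a segment or a point. If it is a nondegenerate horizontal or vertical segment, a run from a reachable configuration uses it at most once, by $(*)$. We call the other thin macro-transitions *regular*. The relation of a regular $t$ is the graph of an affine bijection $\varphi_t$ restricted to a closed interval $J_t$.

Every infinite run from a reachable configuration takes infinitely many flexible steps. Otherwise it would end in one SCC of the thin graph. If that SCC is a simple cycle, the run follows a lasso. If it consists of shifts, these are rational, so the run visits only finitely many levels in $[L;U]$. Both cases contradict $(*)$.

**A finite set of configurations.** Call a path *live* if it consists of regular macro-transitions and some reachable configuration has a run along it. Subpaths of live paths are live. Start from the configurations $(s',c')$ such that $(c,c')$ is a vertex of a flexible relation with target $s'$. Let $Z$ be the set of configurations obtained from these by runs along live paths, including the empty path.

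We claim that $Z$ is finite. By induction on the order of the SCCs of the thin graph, it suffices to show that live paths inside one SCC lead from a given configuration to only finitely many others. This is clear for an SCC of shifts, and for a cycle that no live path completes. On any other cycle, one round acts as an affine map $\varphi$ of slope $\lambda\neq0$ on a compact interval $J$.

- If $|\lambda|\ge1$, every orbit of $\varphi$ has only finitely many distinct points in $J$.
- If $|\lambda|<1$ and the fixed point $p$ of $\varphi$ is outside $J$, every orbit leaves $J$.
- If $|\lambda|<1$ and $p\in J$, no live path makes two rounds. Indeed, if $x,\varphi(x)\in J$, the whole orbit of $x$ stays in the convex hull of $\{x,\varphi(x),p\}$, which lies in $J$. For a reachable $x$ this contradicts $(*)$.

This proves the claim. Let $\bar Z$ consist of the levels occurring in $Z$ and the coordinates of all vertices of all relations, including endpoints of segments. Let $\gamma>0$ be the least distance between distinct elements of $\bar Z$.

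**A narrow run.** We claim that for every $\delta>0$ some reachable configuration has an infinite run $(s_k,w_k)_k$ along a path $t_0t_1\cdots$ such that
$$|R_{t_i\cdots t_{j-1}}(w_i)|<\delta\quad\text{for all }i<j,\tag{2}$$
where $|\cdot|$ denotes length. From here on, $s_k$ and $w_k$ refer to this run.

Cut $[L;U]$ into finitely many closed cells of length at most $\delta$. For each $s$ and each cell meeting $W_s$, mark the least and the greatest point of $W_s$ in that cell. An interval of length at least $\delta$ that contains some $w\in W_s$ also contains an endpoint of the cell of $w$, and hence a marked point. If the claim failed, every reachable winning configuration would thus have a nonempty run to a marked configuration, which is again reachable and winning. Some marked configuration would repeat, contradicting $(*)$.

For flexible $t$, the function $h_t(w)=|R_t(w)|$ is concave, piecewise affine, and positive in the interior of its domain. It can be small only near an end of the domain where it vanishes. Near such an end, $R_t$ is an angle between two non-vertical sides of different slopes. So there are $\delta_0>0$ and $K\ge1$ such that, whenever $h_t(w)<\delta_0$, some vertex $(c,c')$ of $R_t$ satisfies
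$$|w-c|\le Kh_t(w),\qquad |y-c'|\le Kh_t(w)\ \text{ for all }y\in R_t(w).\tag{3}$$

Fix $\delta<\min(\delta_0,\gamma/2K)$ and a run satisfying (2). After dropping a prefix, we may assume that it starts with a flexible step and takes only flexible and regular steps.

**Its shadow.** For $k\ge1$ we construct a level $c_k$ and an interval $I_k$ such that:

- $(s_k,c_k)\in Z$;
- $w_k\in I_k\subseteq R_{t_i\cdots t_{k-1}}(w_i)$, where $t_i$ is the last flexible step before time $k$;
- $I_k$ lies on one side of $c_k$, all its points are within $K|I_k|$ of $c_k$, and $I_k=\{c_k\}$ if $w_k=c_k$.

By (2), all points of $I_k$ are then within $K\delta<\gamma/2$ of $c_k$.

If $t_k$ is flexible, take $(c,c')$ from (3) and put $c_{k+1}=c'$. Let $I_{k+1}$ be the segment between $c'$ and $w_{k+1}$ if $c'\in R_{t_k}(w_k)$, and $R_{t_k}(w_k)$ otherwise. When $k\geq1$, both $c$ and $c_k$ belong to $\bar Z$ and are within $K\delta$ of $w_k$. Hence $c=c_k$.

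If $t_k$ is regular, then $J_{t_k}$ contains $w_k$, and its endpoints lie in $\bar Z$. Neither endpoint lies at distance strictly between $0$ and $\gamma$ from $c_k$. So $J_{t_k}$ contains $c_k$ and $I_k$. Put $c_{k+1}=\varphi_{t_k}(c_k)$ and $I_{k+1}=\varphi_{t_k}(I_k)$. The three properties persist, because $\varphi_{t_k}$ is an affine bijection and the path since the last flexible step is live.

In both cases $(c_k,c_{k+1})\in R_{t_k}$ for $k\ge1$. Thus $(s_k,c_k)_{k\ge1}$ is a run inside $Z$ along the same path.

**Closing a cycle.** Put $\varepsilon_k=w_k-c_k$, and call $(s_k,c_k,\operatorname{sign}\varepsilon_k)$ the *type* of $k$. There are finitely many types. By convexity, $(s_k,c_k+\theta\varepsilon_k)_k$ is a run for every $\theta\in[0;1]$.

Suppose that $i<j$ have the same type and $|\varepsilon_j|\le|\varepsilon_i|$. By $(*)$ we have $\varepsilon_i\ne0$. With $\theta=\varepsilon_j/\varepsilon_i$, the cycle $t_i\cdots t_{j-1}$ leads from $c_i+\theta^m\varepsilon_i$ to $c_i+\theta^{m+1}\varepsilon_i$ for every $m\ge0$. This contradicts $(*)$.

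So $|\varepsilon_k|$ is strictly increasing along the indices of each type. Every long enough window of indices repeats a type. Hence one type $(s,c,\sigma)$ and one cycle $v=t_i\cdots t_{j-1}$ occur for infinitely many pairs $i<j$ of that type. Let $\varepsilon$ be the limit of $\varepsilon_k$ along this type. The closed relation $R_v$ contains $(c+\varepsilon,c+\varepsilon)$, and it contains $(c,c)$. Since $w_i$ lies between $c$ and $c+\varepsilon$, it contains $(w_i,w_i)$ as well. This contradicts $(*)$. ∎

## B Proof of Proposition 2

We follow the endpoints of the gaps of the winning region along extremal steps. We then show that seven endpoints cannot follow the same steps for long.

**Uniform constants.** Let $U\in[U_0;V)$. By Lemma 2, each nonempty relation is either a shift by a constant gain, or flexible already at $U_0$. The relations are defined by fixed lists of inequalities in which only the right-hand sides depend on $U$. So we can compute the following, independently of $U$:

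- an integer $q\ge1$ such that all shifts are by multiples of $1/q$;
- an integer $m\ge2$ bounding the total number of sides, and the total number of vertices, of all relations (a segment counts as one side);
- a number $\Lambda\ge1$ such that every side that is neither horizontal nor vertical has absolute slope in $[1/\Lambda;\Lambda]$;
- a number $\delta>0$ such that every flexible relation has a slice of length at least $\delta$.

Put $\kappa=\min\big(\frac12,\frac{\delta}{\Lambda(V-L)}\big)$. If $t$ is flexible with domain $[a;b]$, concavity of the slice length gives
$$|R_t(w)|\ge\kappa\Lambda\min(w-a,\,b-w).\tag{4}$$
Put $M=\Lambda^{2|T|}$ and $Q=3M^2/\kappa$. Choose an integer $p$ with $H:=(1+\kappa)^p>4MQ$, so that in particular $H>1/\kappa$. Finally, put $B=|S|(\lfloor q(V-L)\rfloor+1)$ and $n=(p+2|T|+1)B$.

**Ends and their successors.** An *end* is a triple $(s,w,\sigma)$ with $\sigma=\pm1$ such that $w\in W_s$ and $w+\sigma\eta\notin W_s$ for all small $\eta>0$. Since $W_s$ is compact, it suffices to bound the number of ends. An end is *stuck* if $w$ is the abscissa of a vertex of some relation. At most $2|S|m$ ends are stuck.

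For each other end, choose a step $(w,w')\in R_t$ with $t=(s,s')$ and $w'\in W_{s'}$. There is no step from $w+\sigma\eta$ to $w'$ for small $\eta$. Hence $(w,w')$ is in the relative interior of a side of $R_t$ that is neither horizontal nor vertical. Let $\varphi$ be the affine map whose graph contains this side, and let $\sigma'$ be $\sigma$ times the sign of its slope.

Successors of non-winning configurations are non-winning, so $(s',w',\sigma')$ is an end. We call it the *successor* of $(s,w,\sigma)$, and call the side its *label*. If $t$ is flexible, the slices of $R_t$ extend from this side in direction $\sigma'$. Otherwise the slice at $w+\sigma\eta$ would contain $w'$.

An end is determined by its label and its successor. So at most $2|S|m^{n+1}$ ends reach a stuck end in fewer than $n$ steps. The others fall into at most $2m^n$ classes according to their sign and their first $n$ labels. We show that each class has at most six members, which proves the proposition with
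$$N=2|S|m^{n+1}+12m^n.$$

**Seven parallel ends.** Suppose that a class contains ends at levels $x_0<\dots<x_6$. Reflecting the energy axis if necessary, assume that their sign is $+1$. For $0\le k\le n$, let $s_k$ be their common state after $k$ steps, and let $\Phi_k$ be the composition of the first $k$ affine maps. By convexity, $(s_k,\Phi_k(y))_{k\le n}$ is a run for every $y\in[x_0;x_6]$. Define the open sets
$$Y_k=\{y\in\mathbb R\mid\Phi_k(y)\notin W_{s_k}\}.$$
No $x_i$ lies in $Y_k$, and $Y_k\cap[x_0;x_6]$ grows with $k$. For $i\le5$, the point $x_i$ is the left endpoint of a component $G_k^i\subseteq(x_i;x_{i+1})$ of $Y_k$. We record three facts.

**(a)** *There are no $k<l$ with $s_k=s_l$ and $\Phi_k=\Phi_l$.* Otherwise every $y\in[x_0;x_6]$ would have an ultimately periodic run, although $G_0^0$ is nonempty. Along consecutive shifts, $\Phi_k$ changes by multiples of $1/q$ while $\Phi_k(x_0)$ stays in $[L;U]$. So any $B$ consecutive steps include a flexible one, and at least $p+2|T|+1$ of the $n$ steps are flexible.

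**(b)** *Let the step from time $k$ be flexible, and let $[a_k;b_k]\supseteq[x_0;x_6]$ be the preimage of its domain under $\Phi_k$. Then for $y\in Y_k\cap[x_0;x_6]$,*
$$[\,y;\ y+\kappa\min(y-a_k,\,b_k-y)\,]\subseteq Y_{k+1}.$$
Indeed, the whole slice at $\Phi_k(y)$ is non-winning. Its preimage under $\Phi_{k+1}$ extends from $y$ to the right, by the remark on directions above. It has the stated length by (4), since the absolute slope of $\Phi_{k+1}$ is at most $\Lambda$ times that of $\Phi_k$.

**(c)** *Put $\rho(y)=(y-x_0)/(x_6-y)$. Once $p$ flexible steps have been taken, for $1\le i\le5$,*
$$G_k^i\supseteq\{y\in(x_0;x_6)\mid\rho(x_i)<\rho(y)<H\rho(x_i)\}.$$
Indeed, replacing $y$ by $y+\kappa\min(y-x_0,x_6-y)$ multiplies $\rho(y)$ by at least $1+\kappa$. By (b), each flexible step therefore multiplies the supremum of $\rho$ on $G_k^i$ by at least $1+\kappa$. It follows that $\rho(x_{i+1})\ge H\rho(x_i)$ for $1\le i\le4$.

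**A return map.** Among the $2|T|+1$ flexible steps after the first $p$, choose two, at times $k<l$, that use the same macro-transition and for which the slopes of $\Phi_k$ and $\Phi_l$ have the same sign. The affine map $\psi=\Phi_k^{-1}\circ\Phi_l$ has slope $\lambda\in[1/M;M]$. It maps $Y_l$ onto $Y_k$, $a_l$ to $a_k$, and $b_l$ to $b_k$. We show that $\psi$ is the identity, contradicting (a).

We shall choose an origin $o\in\{x_0,x_6\}$ and measure positions from $o$ towards the other end of $[x_0;x_6]$. We claim that for two indices $i$ there is $u>0$ such that:

- (i) both $G_k^i$ and $G_l^i$ contain all points with position in $(u;Hu/2)$;
- (ii) $|\psi(o)-o|\le Mu/\kappa$.

Write $\ell=x_6-x_0$, and let $j$ range over $\{k,l\}$.

*Case $\rho(x_3)\le1$.* Take $o=x_0$, $i\in\{1,2\}$ and $u=x_i-x_0$. On the left half of $[x_0;x_6]$ we have
$$(y-x_0)/\ell\le\rho(y)\le2(y-x_0)/\ell.$$
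So $Hu/\ell\le H\rho(x_i)\le\rho(x_{i+1})\le1$. Points with position below $Hu/2$ thus lie in the left half and satisfy $\rho(y)<H\rho(x_i)$. Now (c) gives (i).

Let $y$ decrease to $x_0$ in (b). Since $x_1\notin Y_{j+1}$, we get $\kappa\min(x_0-a_j,b_j-x_0)\le u$. As $b_j-x_0\ge\ell\ge Hu>u/\kappa$, this yields $0\le x_0-a_j\le u/\kappa$. Then (ii) follows from $\psi(x_0)-x_0=\lambda(x_0-a_l)-(x_0-a_k)$.

*Case $\rho(x_3)>1$.* Take $o=x_6$, $i\in\{3,4\}$ and $u=2(x_6-x_i)/H$. On the right half we have
$$\frac{\ell}{2(x_6-y)}\le\rho(y)\le\frac{\ell}{x_6-y}.$$
A point $y$ with position in $(u;Hu/2)$ satisfies $y>x_i$ and $\rho(y)<\ell/u\le H\rho(x_i)$, so (c) gives (i). Since $x_5>x_i$ and $x_5\notin G_k^i$, it follows that $x_6-x_5\le u$.

Let $y$ decrease to $x_5$ in (b). We get $\kappa\min(x_5-a_j,b_j-x_5)\le x_6-x_5$. Moreover $x_5-a_j\ge\rho(x_5)(x_6-x_5)>(x_6-x_5)/\kappa$, since $\rho(x_5)\ge H$. Hence $0\le b_j-x_6\le u/\kappa$, and (ii) follows as before.

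**The contradiction.** For each of the two indices, let $y$ be the point with position $Qu$. By (i), $y\in G_l^i$. By (ii), the position of $\psi(y)$ is at least $Qu/M-Mu/\kappa=2Mu/\kappa>u$. It is at most $MQu+Mu/\kappa\le2MQu<Hu/2$. So $\psi(y)\in G_k^i$.

The increasing map $\psi$ sends components of $Y_l$ onto components of $Y_k$. Thus $\psi(G_l^i)=G_k^i$ and $\psi(x_i)=x_i$. An affine map with two fixed points is the identity. ∎

## C Proof of Theorem 3

Let $\mathcal A$ be an ETA with one clock $x$ and $n$ states, whose updates are multiples of $1/q$. Let $\gamma(U)>0$ be the distance from $U-L$ to the next strictly larger multiple of $1/q$.

**Lemma 3.** *Given rationals $V\ge L$ and $\gamma>0$, one can construct a SETA $\mathcal A'$ such that every $U\le V$ with $\gamma(U)\ge\gamma$ is feasible for $\mathcal A'$ iff it is feasible for $\mathcal A$.*

*Proof.* Let $M$ exceed all clock constants, and let $r\ge1$ bound the absolute rates. Partition $[0;M]$ into $J$ parts, each a point or an open interval of length less than $\gamma/r$, so that every constant is a part. Put $K=n(\lfloor q(V-L)\rfloor+1)$ and $B=JK$.

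Suppose that a run within $[L;U]$ takes $B$ consecutive transitions without a reset and with $x\le M$. Then $K$ consecutive ones are taken in the same part. During these, write the energy as $c+\varepsilon$, where $c$ is the sum of their updates so far. The quantity $\varepsilon$ is continuous in time and varies by less than $\gamma$. Two values of $c$ differ by a multiple of $1/q$ smaller than $U-L+\gamma$, hence by at most $U-L$. So some pair (state, $c$) repeats, and the run traverses a cycle of total update zero.

Let $c^-$ and $c^+$ be the extreme values of $c$ on this cycle. During the cycle, $\varepsilon\ge L-c^-$ at some moment and $\varepsilon\le U-c^+$ at some moment. Since $L-c^-\le U-c^+$, continuity gives a moment at which both hold. From that moment the cycle can be repeated forever without delay, because guards and invariants are constant on the part.

Now give $\mathcal A'$ a sink with an idle loop, and two macro-states for each state of $\mathcal A$, standing for $x=0$ and $x\ge M$. Its ETPs are of three kinds.

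- From $x=0$: a path of at most $B$ transitions whose last transition, and no earlier one, resets $x$; or such a path without resets whose last transition has the extra guard $x\ge M$. These lead to the macro-state for $x=0$ or $x\ge M$ respectively.
- From $x\ge M$: a single transition whose guard and source invariant hold for large $x$, with these constraints removed. It leads to $x=0$ or $x\ge M$ according to whether it resets $x$.
- From $x=0$ to the sink: a path of at most $B$ transitions, followed by a cycle of at most $K$ transitions with total update zero, all without resets of $x$. A second clock forces all transitions of the cycle to occur at the same instant.

Each ETP ends by resetting the clocks of $\mathcal A'$. Every infinite run of $\mathcal A'$ yields one of $\mathcal A$. Conversely, cut an infinite run of $\mathcal A$ after each transition that resets $x$ or is taken with $x\ge M$. Either all pieces are of the first two kinds, or the argument above leads to the sink. ∎

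If $V-L$ is not a multiple of $1/q$, then $\gamma(\cdot)$ is bounded below near $V$. So a single SETA has the same feasible bounds as $\mathcal A$ in a neighbourhood of $V$. Feasible bounds are upward closed. By Theorem 2, a finite $U^*$ is therefore rational, and "$U^*<V$" is decidable for all rational $V$ of this kind.

Given $U\neq U^*$, search in parallel for such a $V<U$ with $U^*<V$, and for a length at which the SETA of Lemma 3 for $(U,\gamma(U))$ has no run within $[L;U]$. Exactly one search succeeds. ∎

## D Proof of Theorem 4

A *timed* path is a path of $(S,T)$ with a choice of delay vectors. Its least and greatest gains are written $g^-$ and $g^+$. An SCC of $(S,T)$ is *balanced* if it contains a timed simple cycle with $g^-\ge0$ and one with $g^+\le0$. A *low run* is a run from $(s_0,w_0)$ in which all rates and updates take their least values and the energy stays at least $L$.

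**Lemma 4.** *A feasible bound exists iff there are a simple path $u$ from $s_0$ and a simple cycle $v$ at its end such that*

1. *some low run along $uv$ has nonnegative gain on $v$, and*
2. *a balanced SCC is reachable from $v$.*

*In that case a feasible bound can be computed.*

*Proof.* Assume 1 and 2, and fix rational delays for $u$ and $v$ accordingly. In the balanced SCC, fix timed cycles $C^\uparrow$ with $g^-\ge0$ and $C^\downarrow$ with $g^+\le0$. Fix timed paths from $v$ to $C^\downarrow$, and in both directions between the two cycles. Let $K$ bound all accumulated energy changes along each of these paths and cycles, and put $H=L+3K$.

The controller plays $u$ and proceeds as follows.

- At the start of $v$ or $C^\uparrow$, it plays that cycle if the level is at most $H$, and otherwise moves to $C^\downarrow$.
- At the start of $C^\downarrow$, it plays that cycle if the level is at least $H$, and otherwise moves to $C^\uparrow$.

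On $u$ and $v$ the level stays at least $L$, by condition 1. Afterwards $C^\downarrow$ is left at level at least $H-K$, and $C^\uparrow$ is entered at level at least $H-2K$. A round of $C^\uparrow$ never lowers the level, so it stays at least $H-3K=L$. Symmetrically, it never exceeds $\max(H,w_0)+3K$.

Conversely, fix a strategy that keeps the energy in some $[L;U]$, and let the adversary always choose least values. Apply the usual loop erasure to the resulting low run: whenever the remaining path has the form $uv$, with $u$ simple and $v$ a simple cycle, erase $v$. Erasing a cycle of negative gain raises all later levels. So as long as all previously erased cycles had negative gain, $uv$ with its original delays is a low run.

If some erased cycle has nonnegative gain, the first one gives condition 1. Otherwise the erased gains are negative with bounded partial sums, so they tend to $0$. Some pair $(u,v)$ occurs infinitely often. The gains on $v$ of low runs along $uv$ form a closed set, being a projection of a polyhedron. This set contains $0$, which again gives condition 1.

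Take a prefix of the play that ends on $v$. Extend it, consistently with the strategy, until it is in an SCC that no further consistent extension leaves. If the adversary now always chooses least values, the erased cycles have gains with bounded partial sums. These gains cannot all be below a fixed negative number. There are finitely many simple cycles, and the possible values of $g^-$ on each form a closed set. So some timed simple cycle of this SCC has $g^-\ge0$. Choosing greatest values instead gives one with $g^+\le0$. This proves condition 2. ∎

The conditions of Lemma 4 amount to finitely many linear programs, which proves the first part of the theorem.

Now let $U_1$ be a feasible rational bound, and let $g_t^+-g_t^-\ge\delta>0$ on all $D_t$. As in [2], let $\mathcal U_t(w,a,b,U)$ say that some $d\in D_t$ satisfies
$$L\le w+e_j^-(d)\ \text{ and }\ w+e_j^+(d)\le U\ \text{ for all }j,\qquad a=w+g_t^-(d),\qquad b=w+g_t^+(d).$$
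This is a closed rational polyhedron. Call a family of sets $X_s\subseteq[L;U]$ *stable* if every $w\in X_s$ admits $t=(s,s')$ and $a,b$ with $\mathcal U_t(w,a,b,U)$ and $[a;b]\subseteq X_{s'}$. Then $U$ is feasible iff some stable family contains $(s_0,w_0)$.

The closure of a stable family is stable, by compactness. Every interval $[a;b]$ above has length at least $\delta$. So the family remains stable if we keep only its components of length at least $\delta$, together with the initial point. For $U\le U_1$ it therefore suffices to consider unions of $\lfloor(U_1-L)/\delta\rfloor+1$ closed intervals per macro-state.

The feasible bounds $U\le U_1$ are thus defined by a formula of linear arithmetic, and their infimum $U^*$ is rational and computable. Finally, take such families for bounds decreasing to $U^*$, and pass to a subsequence along which all endpoints converge. Since each $\mathcal U_t$ is closed, the limit family is stable for $U^*$ and contains $(s_0,w_0)$. So the infimum is attained. ∎
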